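\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\btr}{\operatorname{btr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{result}{Result}

\title{A multivariate Paule--Mandel estimator with a unique solution,\\ and why standardised residuals cannot provide one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Paule--Mandel method is a widely recommended way to estimate the between-study variance in a meta-analysis. Unlike the likelihood equations, its estimating equation has exactly one solution for every dataset. We ask whether this guarantee can be kept when there are several outcomes. The obvious extension equates the covariance matrix of the standardised residuals to the identity. We prove that this fails with two outcomes: for every smooth, scale-equivariant way of standardising the residuals, some dataset gives two positive definite solutions. We then give an extension that succeeds, based on the block trace of the derivative of the matrix logarithm. With complete outcomes it has exactly one positive semi-definite solution for every dataset, in every dimension and for any within-study covariance matrices. This solution maximises a concave function, reduces to the Paule--Mandel estimator for one outcome, and is root-$k$ consistent in the number of studies $k$ without normality. Under a rank condition, uniqueness extends to missing outcomes and to network meta-analysis.
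\end{abstract}

\section{Introduction}
Fitting a random-effects meta-analysis requires an estimate of the between-study variance. Paule and Mandel (1982) choose the value at which the weighted residual sum of squares equals its degrees of freedom. The same estimator is used in small area estimation (Fay and Herriot, 1979), and it has been recommended for meta-analysis (Veroniki {\it et al.}, 2016). It needs no normality assumption, and its weights adapt to the heterogeneity. It is also unambiguous, because the sum of squares decreases as the variance increases. In contrast, ordinary and restricted likelihoods for variance components can have several local maxima (Gross {\it et al.}, 2012).

Several moment estimators are available when studies report more than one outcome. Chen {\it et al.} (2012) and Jackson {\it et al.} (2013) use matrix versions of Cochran's $Q$ statistic, and Jackson {\it et al.} (2018) treat networks of treatments in this way. Their weights do not depend on the unknown covariance matrix, so their equations are linear, and the solution is truncated afterwards to make it positive semi-definite. Paule--Mandel estimators have been developed for networks with a single outcome (Jackson {\it et al.}, 2017). The closest earlier work is that of Rukhin (2007), who extended the Mandel--Paule algorithm to vector outcomes. However, we know of no multivariate Paule--Mandel equation that has been shown to have a unique solution for arbitrary within-study covariance matrices. The univariate argument does not carry over, because the difference between two covariance matrices can be indefinite.

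We resolve this question in two parts. First we show that no smooth, scale-equivariant choice of matrix square root for standardising the residuals guarantees uniqueness. Then we construct an equation that does. We borrow the block trace, which turns a residual statistic into a matrix with one row for each outcome, from Jackson {\it et al.} (2013, 2018). We combine it with the classical concavity of the matrix logarithm (Bhatia, 1997). The resulting criterion is a form of Umegaki's (1962) relative entropy, which has been used in other matrix fitting problems (Dhillon and Tropp, 2007).

Section 2 recalls the univariate estimator. Section 3 gives the multivariate models and the negative result. Section 4 presents the new estimator, section 5 gives a small example, and section 6 discusses limitations. The four main results are proved in the supplementary materials.

\section{The univariate Paule--Mandel estimator}
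Suppose that $k$ independent studies give estimates $Y_i$ with mean $\mu$ and variances $S_i+\tau^2$, where the $S_i>0$ are known. Let $\hat\mu(\tau^2)$ be the inverse-variance weighted mean and put
\[
Q(\tau^2)=\sum_{i=1}^k\frac{\{Y_i-\hat\mu(\tau^2)\}^2}{S_i+\tau^2}.
\]
At the true value of $\tau^2$ this statistic has expectation $k-1$. The Paule--Mandel estimator solves $Q(\tau^2)=k-1$, and is zero if $Q(0)\le k-1$. The two cases can be written together as
\begin{equation}\label{uni}
\tau^2\ge0,\qquad Q(\tau^2)\le k-1,\qquad \tau^2\{k-1-Q(\tau^2)\}=0 .
\end{equation}
Unless all the $Y_i$ are equal, $Q$ decreases strictly to zero. Hence (\ref{uni}) has exactly one solution.

\section{Multivariate models}
Now let each $Y_i$ be a vector of $p$ outcomes, with covariance matrix $V_i=S_i+\Sigma$. The within-study matrices $S_i$ are known and positive definite. The between-study matrix $\Sigma$ is unknown and positive semi-definite. We write $A\succeq B$ when $A-B$ is positive semi-definite, and $\|\cdot\|$ for the Euclidean or Frobenius norm.

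Stack the $Y_i$ to form $Y$. In the {\it standard model} the studies are independent and
\begin{equation}\label{standard}
\E(Y)=(X_0\otimes I_p)\beta,\qquad \operatorname{Var}(Y)=S+I_k\otimes\Sigma ,
\end{equation}
where $S=\operatorname{diag}(S_1,\dots,S_k)$ and $X_0$ is a known matrix with $k$ rows. We assume that $m=k-\operatorname{rank}(X_0)$ is positive. Meta-analysis with a common mean vector $\mu$ is the case where $X_0$ is a column of ones, and other choices give meta-regressions.

We also consider the {\it general model}
\begin{equation}\label{general}
\E(Y)=X\beta,\qquad \operatorname{Var}(Y)=S+O\Big(\sum_{l=1}^L M_l\otimes\Sigma_l\Big)O^T .
\end{equation}
Here $Y$ contains only the reported estimates, $S$ is their positive definite within-study covariance matrix, and $O$ is the matrix that deletes unreported entries. The $M_l$ are known positive semi-definite matrices. The network model of Jackson {\it et al.} (2018) has this form with $L=2$, the two components representing heterogeneity and inconsistency.

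\subsection{Estimating equations based on standardised residuals}
The univariate statistic is a sum of squared standardised residuals. To standardise a vector we must choose a matrix square root. We call $T$ a {\it standardisation rule} if it is a twice continuously differentiable map from positive definite $p\times p$ matrices to $p\times p$ matrices such that
\[
T(V)\,V\,T(V)^T=I_p,\qquad T(cV)=c^{-1/2}T(V)\quad(c>0).
\]
Examples are the symmetric root $V^{-1/2}$, the inverse of the lower Cholesky factor, and division by the standard deviations followed by the inverse symmetric root of the correlation matrix. We call a rule {\it triangular} if, for some unit vector $b$, the line spanned by $T(V)^Tb$ does not depend on $V$. The Cholesky rule is triangular and the symmetric rule is not.

For a common mean, let $\hat\mu=(\sum V_i^{-1})^{-1}\sum V_i^{-1}Y_i$. Each rule gives the estimating equation
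\begin{equation}\label{naive}
\sum_{i=1}^k T(V_i)(Y_i-\hat\mu)(Y_i-\hat\mu)^TT(V_i)^T=(k-1)I_p .
\end{equation}
One could instead put the exact expectation of the left side on the right. This expectation is $kI_p-H(\Sigma)$, where
\[
H(\Sigma)=\sum_{i}T(V_i)\Big(\sum_jV_j^{-1}\Big)^{-1}T(V_i)^T .
\]
Both versions give the Paule--Mandel equation when $p=1$.

\begin{result}\label{nogo}
Let $p=2$, let $T$ be any standardisation rule and let $\Sigma_0$ be any positive definite matrix. There are finitely many studies, with positive definite $S_i$ and estimates $Y_i$, for which (\ref{naive}) is solved both by $\Sigma_0$ and by a second positive definite matrix. If $T$ is not triangular, the same conclusion holds with $kI_2-H(\Sigma)$ on the right side of (\ref{naive}).
\end{result}

Changing the square root therefore cannot repair (\ref{naive}). The proof shows that a successful non-triangular rule would have to change with $V$ without ever rotating the residuals. This is impossible because symmetric matrices do not commute. The same kind of obstruction appears in Uhlmann's (1986) work on parallel transport of square roots of positive matrices.

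\section{Multivariate estimation: a new Paule--Mandel equation}
We begin by removing the mean. Let the columns of $K$ be an orthonormal basis for the orthogonal complement of the columns of $X$, and put $r=K^TY$. Write $\theta=(\Sigma_1,\dots,\Sigma_L)$. Then $r$ has mean zero and covariance matrix
\[
\Omega(\theta)=K^TSK+\M(\theta),\qquad
\M(\theta)=K^TO\Big(\sum_l M_l\otimes\Sigma_l\Big)O^TK .
\]
We assume that the linear map $\M$ is one-to-one on $L$-tuples of symmetric matrices, so that $\theta$ is identified by the covariance of $r$. Nothing below depends on the choice of basis. In the standard model we take $K=K_0\otimes I_p$, which gives $\M(\Sigma)=I_m\otimes\Sigma$.

\subsection{A Q matrix based on the logarithmic mean}
Define the positive semi-definite matrix
\begin{equation}\label{psi}
\Psi(\theta)=\int_0^\infty(\Omega+sI)^{-1}\,rr^T\,(\Omega+sI)^{-1}\,ds .
\end{equation}
No numerical integration is needed. In an orthonormal eigenbasis of $\Omega$, with eigenvalues $\omega_a$,
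\[
\Psi_{ab}=r_ar_b\,\frac{\log\omega_a-\log\omega_b}{\omega_a-\omega_b},
\]
where the fraction is read as $1/\omega_a$ if $\omega_a=\omega_b$. Thus each product of residuals is divided by the logarithmic mean of the two variances. Standardising the residuals would divide it by their geometric mean. This formula shows that
\begin{equation}\label{moments}
\tr\Psi=r^T\Omega^{-1}r,\qquad\mbox{and}\qquad \E(\Psi)=I\ \mbox{ at the true }\theta .
\end{equation}

The block trace $\btr$ of a matrix partitioned into $p\times p$ blocks is the sum of its diagonal blocks. We define the symmetric $p\times p$ matrices
\[
Q_l(\theta)=\btr\{(M_l\otimes I_p)O^TK\Psi K^TO\},\qquad
D_l=\btr\{(M_l\otimes I_p)O^TKK^TO\}.
\]
By (\ref{moments}), $\E(Q_l)=D_l$ at the true parameter value. This uses only the first two moments of $Y$. In the standard model the definitions simplify to
\[
Q(\Sigma)=\btr\Psi,\qquad D=mI_p .
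\]

\subsection{The estimating equations}
We match $Q_l$ to $D_l$, treating the boundary of the parameter space as in (\ref{uni}). The estimator is defined by
\begin{equation}\label{new}
\Sigma_l\succeq0,\qquad Q_l(\theta)\preceq D_l,\qquad
\tr[\Sigma_l\{D_l-Q_l(\theta)\}]=0\qquad(l=1,\dots,L).
\end{equation}
If $\Sigma_l$ is positive definite then these conditions say that $Q_l=D_l$. Any positive semi-definite solution of all the equations $Q_l=D_l$ also solves (\ref{new}). No separate truncation step is required.

\subsection{Solving the estimating equations}
Consider the criterion
\begin{equation}\label{crit}
\ell(\theta)=r^T\{\log\Omega(\theta)\}\,r-\tr\Omega(\theta),
\end{equation}
where $\log$ is the matrix logarithm.

\begin{result}\label{unique}
\begin{enumerate}
\item[(a)] The function $\ell$ is concave and attains its maximum over positive semi-definite $\Sigma_1,\dots,\Sigma_L$. Its maximisers are exactly the solutions of (\ref{new}).
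\item[(b)] In the standard model, (\ref{new}) has exactly one solution $\hat\Sigma$ for every dataset. This solution is a continuous function of the $Y_i$ and $S_i$.
\item[(c)] In the general model, the solution is unique if $\M(\delta)r\ne0$ for every nonzero tuple $\delta$ of symmetric matrices. If this rank condition holds for one vector $r$, then it holds for Lebesgue almost every $r$.
\end{enumerate}
\end{result}

The estimator is therefore the solution of a convex optimisation problem, and every local maximum of $\ell$ is global. Part (b) applies even when there are fewer studies than outcomes.

Part (c) covers, for example, a common-mean meta-analysis with missing outcomes in which at least $p+1$ studies are complete. To see this, give $p+1$ complete studies estimates $y_i$ that sum to zero and span $\mathbb R^p$, and set all other estimates to zero. The stacked vectors $(y_i)$ and $(\delta y_i)$ are both orthogonal to the columns of $X$. Hence $\M(\delta)r=0$ forces every $\delta y_i=0$, and so $\delta=0$.

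\subsection{Special cases and changes of scale}
In the rest of this section we work with the standard model. If $p=1$ then $Q=r^T\Omega^{-1}r$ by (\ref{moments}). This is the usual expression for the generalised least squares residual sum of squares in terms of error contrasts. Hence (\ref{new}) gives the Paule--Mandel estimator, including its truncation at zero.

For $p>1$ the criterion (\ref{crit}) is invariant under orthogonal transformations of the outcomes, but not under all linear transformations. We therefore recommend multiplying each $Y_i$ by $\bar S^{-1/2}$, where $\bar S=k^{-1}\sum S_i$, computing the estimate from the transformed data, and transforming it back. The resulting estimator is fully equivariant. Indeed, if $Y_i$ and $S_i$ become $AY_i$ and $AS_iA^T$ for a nonsingular $A$, then the transformed data change only by the orthogonal matrix $(A\bar SA^T)^{-1/2}A\bar S^{1/2}$. By uniqueness, $\hat\Sigma$ becomes $A\hat\Sigma A^T$.

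If all the $S_i$ are equal then they become $I_p$ after this transformation. Let $C=\btr(rr^T)/m$ be the residual covariance matrix. When $\Sigma$ commutes with $C$, equation (\ref{psi}) gives $Q=mC(I_p+\Sigma)^{-1}$. It follows that (\ref{new}) is solved by replacing the negative eigenvalues of $C-I_p$ with zeros. This is the familiar estimator for balanced data (Amemiya, 1985).

\subsection{Sampling properties}
For normal data the univariate $Q$ statistic has a $\chi^2_m$ distribution at the true variance. In the multivariate case, every linear combination of the entries of $Q$ is no more variable than it would be under a Wishart distribution, whatever the $S_i$.

\begin{result}\label{wishart}
In the standard model let $Y$ be normally distributed, and evaluate $Q$ at the true $\Sigma$. Let $W$ have the Wishart distribution with $m$ degrees of freedom and scale matrix $I_p$. For every symmetric $B$ and every convex function $f$,
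\[
\E f\{\tr(BQ)\}\le \E f\{\tr(BW)\}.
\]
In particular, $\E\|Q-mI_p\|^2\le mp(p+1)$.
\end{result}

The estimator converges at the usual rate without any assumption of normality.

\begin{result}\label{consistent}
In the standard model fix $p$, $\operatorname{rank}(X_0)$ and $\Sigma\succeq0$. Suppose that the eigenvalues of the $S_i$ are bounded away from zero and infinity, and that $\E\|Y_i-\E Y_i\|^4$ is bounded. Then $\|\hat\Sigma-\Sigma\|=O_P(k^{-1/2})$ as $k\to\infty$, with or without the transformation in section 4.4.
\end{result}

\section{Example}
A small artificial dataset shows that the ambiguity in Result \ref{nogo} can affect the conclusions of an analysis. There are four studies and two outcomes, as shown in Table \ref{data}.

\begin{table}[h]
\centering
\caption{\label{data}Four studies for which equation (\ref{naive}), with the Cholesky rule, has more than one solution.}
\begin{tabular}{crrccr}
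\hline
Study & \multicolumn{2}{c}{Estimates} & \multicolumn{2}{c}{Variances} & Covariance\\
\hline
1 & $1.5$ & $2.1$ & $2.4$ & $2.4$ & $2.1$\\
2 & $-1.5$ & $-2.1$ & $2.4$ & $2.4$ & $2.1$\\
3 & $1.5$ & $-2.1$ & $2.4$ & $2.4$ & $-2.1$\\
4 & $-1.5$ & $2.1$ & $2.4$ & $2.4$ & $-2.1$\\
\hline
\end{tabular}
\end{table}

Here $\hat\mu=0$ for every $\Sigma$. Consider the two matrices
\[
\Sigma_+=\begin{pmatrix}0.6&0.3\\0.3&0.6\end{pmatrix},\qquad
\Sigma_-=\begin{pmatrix}0.6&-0.3\\-0.3&0.6\end{pmatrix}.
\]
Under either matrix every total variance is 3. If the total correlation is $\rho$, the Cholesky rule sends $(y_1,y_2)$ to
\[
3^{-1/2}\left(y_1,\ \frac{y_2-\rho y_1}{\sqrt{1-\rho^2}}\right).
\]
In study 1 we have $\rho=0.8$ under $\Sigma_+$ and $\rho=0.6$ under $\Sigma_-$. Both values give the standardised residual $(\sqrt3/2)(1,1)$. In study 3 we have $\rho=-0.6$ and $\rho=-0.8$, and both give $(\sqrt3/2)(1,-1)$. Studies 2 and 4 give the negatives of these vectors.

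The left side of (\ref{naive}) therefore equals $3I_2$ at both matrices. The equation cannot choose between between-study correlations of $0.5$ and $-0.5$. The new estimate is unique by Result \ref{unique}. Its between-study covariance is zero, because changing the sign of the second outcome only reorders the studies.

\section{Discussion}
We have shown that the Paule--Mandel estimator has a multivariate extension with exactly one solution for every complete dataset. We have also shown that no standardisation rule gives equation (\ref{naive}) this property. Uniqueness is recovered by dividing products of residuals by a logarithmic mean of variances, because the estimating function is then the gradient of a concave criterion.

Our results have some limits. Result \ref{nogo} concerns rules applied to each study separately, and does not exclude other ways of obtaining uniqueness. Result \ref{wishart} is a comparison with the Wishart distribution and does not make $Q$ an exact pivot. Confidence regions of the Q-profile type (Viechtbauer, 2007) would therefore need a conservative bound or calibration by simulation. We make no claim that the estimator is efficient, and we have not compared it numerically with restricted maximum likelihood.

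\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}
Amemiya, Y. (1985). What should be done when an estimated between-group covariance matrix is not nonnegative definite? {\it The American Statistician} {\bf 39}, 112--117.

Bhatia, R. (1997). {\it Matrix Analysis}. Springer, New York.

Chen, H., Manning, A. K. and Dupuis, J. (2012). A method of moments estimator for random effect multivariate meta-analysis. {\it Biometrics} {\bf 68}, 1278--1284.

Dhillon, I. S. and Tropp, J. A. (2007). Matrix nearness problems with Bregman divergences. {\it SIAM Journal on Matrix Analysis and Applications} {\bf 29}, 1120--1146.

Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: an application of James--Stein procedures to census data. {\it Journal of the American Statistical Association} {\bf 74}, 269--277.

Gross, E., Drton, M. and Petrovi\'c, S. (2012). Maximum likelihood degree of variance component models. {\it Electronic Journal of Statistics} {\bf 6}, 993--1016.

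Jackson, D., White, I. R. and Riley, R. D. (2013). A matrix-based method of moments for fitting the multivariate random effects model for meta-analysis and meta-regression. {\it Biometrical Journal} {\bf 55}, 231--245.

Jackson, D., Veroniki, A. A., Law, M., Tricco, A. C. and Baker, R. (2017). Paule--Mandel estimators for network meta-analysis with random inconsistency effects. {\it Research Synthesis Methods} {\bf 8}, 416--434.

Jackson, D., Bujkiewicz, S., Law, M., Riley, R. D. and White, I. R. (2018). A matrix-based method of moments for fitting multivariate network meta-analysis models with multiple outcomes and random inconsistency effects. {\it Biometrics} {\bf 74}, 548--556.

Paule, R. C. and Mandel, J. (1982). Consensus values and weighting factors. {\it Journal of Research of the National Bureau of Standards} {\bf 87}, 377--385.

Rukhin, A. L. (2007). Estimating common vector parameters in interlaboratory studies. {\it Journal of Multivariate Analysis} {\bf 98}, 435--454.

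Uhlmann, A. (1986). Parallel transport and ``quantum holonomy'' along density operators. {\it Reports on Mathematical Physics} {\bf 24}, 229--240.

Umegaki, H. (1962). Conditional expectation in an operator algebra, IV (entropy and information). {\it K\=odai Mathematical Seminar Reports} {\bf 14}, 59--85.

Veroniki, A. A., Jackson, D., Viechtbauer, W. {\it et al.} (2016). Methods to estimate the between-study variance and its uncertainty in meta-analysis. {\it Research Synthesis Methods} {\bf 7}, 55--79.

Viechtbauer, W. (2007). Confidence intervals for the amount of heterogeneity in meta-analysis. {\it Statistics in Medicine} {\bf 26}, 37--52.
\par\endgroup

\newpage
\section*{Supplementary Materials}

\section*{Standardised residuals: proof of Result \ref{nogo}}
All matrices in this part are $2\times2$, and $V$ is positive definite. For symmetric $\Delta$ define
\[
G_V(\Delta)=\frac{d}{ds}T(V+s\Delta)\Big|_{s=0}\,T(V)^{-1},
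\]
which is linear in $\Delta$. Differentiating the two defining properties of a standardisation rule gives
\begin{equation}\label{G}
G_V(\Delta)+G_V(\Delta)^T=-T(V)\Delta T(V)^T,\qquad G_{cV}(\Delta)=c^{-1}G_V(\Delta).
\end{equation}
We say that a symmetric matrix $B$ is {\it monotone for} $\Delta$ if
\begin{equation}\label{mono}
z^TBG_V(\Delta)z\ge0\quad\mbox{for all $V$ and all $z\in\mathbb R^2$.}
\end{equation}
The first two steps find a direction $\Delta$ with only trivial monotone matrices. The third step uses this direction to construct the data.

We use two elementary facts. If $u\neq0$ and $(u^Tz)(g^Tz)\ge0$ for all $z$, then $g$ is a nonnegative multiple of $u$. Also, if $A$ is symmetric and $J$ is the rotation through a right angle, then
\begin{equation}\label{det}
\det(A+\gamma J)=\det A+\gamma^2 .
\end{equation}

\subsection*{Step 1: rules that are not triangular}
{\it Claim. If $T$ is not triangular, then there is an indefinite $\Delta$ for which no nonzero $B$ is monotone.}

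Suppose instead that every indefinite $\Delta$ has a nonzero monotone matrix $B$. We examine the three possible types of $B$.

{\it The matrix $B$ cannot be definite.} Put $T_s=T(V+s\Delta)$ and $A(s)=T_s^TBT_s$. For any vector $y$, with $z=T_sy$,
\[
\frac{d}{ds}\,y^TA(s)y=2z^TBG_{V+s\Delta}(\Delta)z\ge0 .
\]
Hence $\tr A(s)$ is nondecreasing on the interval where $V+s\Delta$ is positive definite. This interval is bounded because $\Delta$ is indefinite. At both of its ends, $\tr(T_s^TT_s)=\tr\{(V+s\Delta)^{-1}\}$ tends to infinity. If $B$ were definite, $\tr A(s)$ would tend to $+\infty$ at both ends or to $-\infty$ at both ends. A nondecreasing function can do neither.

{\it The matrix $B$ has rank one only for a null set of $\Delta$.} Suppose that $B$ is a nonzero multiple of $bb^T$, where $\|b\|=1$. By (\ref{mono}), $G_V(\Delta)^Tb$ is a multiple of $b$ for every $V$. Thus $\Delta$ belongs to the linear space
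\[
L_b=\{\Delta:\ (Jb)^TG_V(\Delta)^Tb=0\mbox{ for all }V\}.
\]
We first show that $\dim L_b\le1$ for every $b$. The derivative of $T(V)^Tb$ in a direction $\Delta\in L_b$ is $T(V)^TG_V(\Delta)^Tb$, which is a multiple of $T(V)^Tb$. The line spanned by $T(V)^Tb$ is therefore constant along such directions.

The symmetric matrices form a space of dimension three. If $\dim L_b\ge2$, then $L_b$ contains the kernel of a nonzero linear functional $\lambda$. The positive definite cone is convex, so the line spanned by $T(V)^Tb$ depends only on $\lambda(V)$. By scale equivariance it depends only on the sign of $\lambda(V)$, and so takes at most three values. It is also a continuous function on a connected set, so it is constant. This would make $T$ triangular.

Hence, for each $b_0$, two of the linear functionals defining $L_{b_0}$ are independent. The functionals given by the same two matrices $V$ stay independent for $b$ near $b_0$. Their common kernel is a line that depends smoothly on $b$ and contains $L_b$. Finitely many such neighbourhoods cover the unit circle. So $\bigcup_bL_b$ lies in finitely many smooth images of two-dimensional sets, and has Lebesgue measure zero.

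{\it The remaining case gives a contradiction.} For almost every indefinite $\Delta$ we now have $\det B<0$. By (\ref{mono}), the symmetric part of $BG_V(\Delta)$ is positive semi-definite. Then (\ref{det}) gives $\det\{BG_V(\Delta)\}\ge0$, and hence
\[
\det G_V(\Delta)\le0\quad\mbox{for all }V.
\]
By continuity this inequality holds for every $\Delta$ with $\det\Delta\le0$. Using (\ref{G}), write
\[
G_V(\Delta)=-\tfrac12T(V)\Delta T(V)^T+\gamma_V(\Delta)J,
\]
where $\gamma_V$ is linear. If $\Delta$ has rank one, then (\ref{det}) gives $\det G_V(\Delta)=\gamma_V(\Delta)^2$, so that $\gamma_V(\Delta)=0$. Matrices of rank one span the symmetric matrices. Therefore $G_V(\Delta)=-\frac12T(V)\Delta T(V)^T$ for all $V$ and $\Delta$.

Take any symmetric $\Delta_1$ and $\Delta_2$. Let $\partial_j$ denote differentiation in the direction $\Delta_j$, and put $G_j=G_V(\Delta_j)$, so that $\partial_jT=G_jT$. The identity $\partial_1\partial_2T=\partial_2\partial_1T$ becomes
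\[
\partial_1G_2-\partial_2G_1=G_1G_2-G_2G_1 .
\]
The left side is symmetric and the right side is antisymmetric, so both vanish. But for fixed $V$ the pair $(G_1,G_2)$ ranges over all pairs of symmetric matrices, and these do not all commute. This proves the claim.

\subsection*{Step 2: triangular rules}
Suppose that $T(V)^Tb$ always spans the same line as a fixed vector $n$. Since $b^TT(V)VT(V)^Tb=1$, we have $T(V)^Tb=\pm n/(n^TVn)^{1/2}$, and the sign is constant by continuity. Choose a symmetric $\Delta$ with $n^T\Delta n=0$ and $\Delta n\ne0$. Such a matrix is indefinite, and
\begin{equation}\label{firstrow}
b^TT(V+s\Delta)=b^TT(V).
\end{equation}

{\it Claim. Every $B$ that is monotone for this $\Delta$ is a multiple of $bb^T$.}

Put $u=Jb$. By (\ref{firstrow}), $b^TG_V(\Delta)=0$, so $G_V(\Delta)=ug_V^T$ for some vector $g_V$. Condition (\ref{mono}) becomes $\{(Bu)^Tz\}(g_V^Tz)\ge0$. If $Bu\ne0$, then every $g_V$ is a nonnegative multiple of $Bu$, and so $g_V^Tu$ cannot take both signs.

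However, (\ref{G}) gives $g_V^Tu=-\frac12w^T\Delta w$, where $w=T(V)^Tu$. The line spanned by $w$ is determined by $w^TVn=0$. Any two independent vectors are orthogonal with respect to some positive definite $V$, so this line can be any line other than that of $n$. Since $\Delta$ is indefinite, $w^T\Delta w$ takes both signs. Hence $Bu=0$, which proves the claim.

\subsection*{Step 3: constructing the data}
Fix $\Delta$ from step 1 or step 2, as appropriate. Let $\mathcal S$ be the space of symmetric matrices. Put $\mathcal H=\mathcal S$ if $T$ is not triangular, and $\mathcal H=\{A\in\mathcal S:b^TAb=0\}$ if it is. In both cases no nonzero $B\in\mathcal H$ is monotone for $\Delta$.

For $V$ with $V-\Sigma_0$ positive definite, a vector $z$ and small $\varepsilon>0$, define
\[
R_\varepsilon=T(V+\varepsilon\Delta)T(V)^{-1},\qquad
F_\varepsilon(V,z)=\varepsilon^{-1}(R_\varepsilon zz^TR_\varepsilon^T-zz^T).
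\]
As $\varepsilon\to0$, $F_\varepsilon(V,z)$ tends to $F_0(V,z)=G_V(\Delta)zz^T+zz^TG_V(\Delta)^T$. All these matrices lie in $\mathcal H$; in the triangular case this follows from (\ref{firstrow}).

Consider the convex cone in $\mathcal S\times\mathcal H$ generated by all pairs $(zz^T,F_0(V,z))$. We claim that $(I_2,0)$ is an interior point. If it is not, the separating hyperplane theorem gives a nonzero pair $(A,B)\in\mathcal S\times\mathcal H$ with $\tr A\le0$ and
\[
z^TAz+2z^TBG_V(\Delta)z\ge0
\]
for all the $V$ and $z$ above. For an arbitrary positive definite $V$, this inequality applies to $cV$ for all large $c$. Letting $c\to\infty$ and using (\ref{G}) gives $A\succeq0$, and hence $A=0$. Then $B$ is nonzero and, by (\ref{G}) again, monotone for $\Delta$. This is a contradiction.

An interior point of the cone lies inside a simplex whose vertices are finite nonnegative combinations of generators. So there are finitely many pairs $(V^{(j)},z_j)$, $j=1,\dots,q$, whose generators span $\mathcal S\times\mathcal H$ and have $(I_2,0)$ as a combination with strictly positive coefficients. These two properties persist under small changes to the generators and to the point being represented. We can therefore fix $\varepsilon>0$ such that $\Sigma_0+\varepsilon\Delta$ is positive definite and every point of $\mathcal S\times\mathcal H$ near $(I_2,0)$ has the form
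\begin{equation}\label{cone}
\sum_{j=1}^qa_j\big(z_jz_j^T,\ F_\varepsilon(V^{(j)},z_j)\big),\qquad a_j>0 .
\end{equation}

Choose the $a_j$ that represent $(I_2,0)$ and take $k=2q$. For each $j$ include two studies, both with within-study matrix $V^{(j)}-\Sigma_0$, and with estimates
\[
\pm\{(k-1)a_j/2\}^{1/2}\,T(V^{(j)})^{-1}z_j .
\]
These pairs give $\hat\mu=0$ for every $\Sigma$. At $\Sigma_0$ the left side of (\ref{naive}) is $(k-1)\sum a_jz_jz_j^T=(k-1)I_2$. At $\Sigma_0+\varepsilon\Delta$ it is
\[
(k-1)\sum_ja_j\{z_jz_j^T+\varepsilon F_\varepsilon(V^{(j)},z_j)\}=(k-1)I_2 .
\]
This proves the first statement of Result \ref{nogo}.

For the second statement we have $\mathcal H=\mathcal S$. Use each pair of within-study matrices $N$ times, so that $k=2Nq$. The function $H(\Sigma)$ does not depend on $N$. For large $N$ the point
\[
\Big(I_2-\frac{H(\Sigma_0)}{k},\ \ \frac{H(\Sigma_0)-H(\Sigma_0+\varepsilon\Delta)}{k\varepsilon}\Big)
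\]
is close enough to $(I_2,0)$ to have the form (\ref{cone}). With these coefficients, use the estimates $\pm(qa_j)^{1/2}T(V^{(j)})^{-1}z_j$. The same calculation shows that the left side of (\ref{naive}) equals $kI_2-H(\Sigma)$ at both $\Sigma_0$ and $\Sigma_0+\varepsilon\Delta$. \hfill$\square$

\section*{The new estimator}
\subsection*{Derivatives of the criterion}
Write $U_s=(\Omega+sI)^{-1}$, so that
\[
\log\Omega=\int_0^\infty\{(1+s)^{-1}I-U_s\}\,ds .
\]
Let $\delta=(\delta_1,\dots,\delta_L)$ be a tuple of symmetric matrices and put $\Gamma=\M(\delta)$. The derivative of $U_s$ in the direction $\delta$ is $-U_s\Gamma U_s$. The differentiated integrands are $O\{(1+s)^{-2}\}$, locally uniformly in $\theta$, so we may differentiate under the integral. The first three derivatives of $\ell$ in the direction $\delta$ are
\begin{align}
\ell'[\delta]&=\tr\{(\Psi-I)\Gamma\}=\sum_l\tr\{(Q_l-D_l)\delta_l\},\label{d1}\\
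\ell''[\delta]&=-2\int_0^\infty\|U_s^{1/2}\Gamma U_sr\|^2\,ds,\label{d2}\\
\ell'''[\delta]&=6\int_0^\infty r^TU_s(\Gamma U_s)^3r\,ds.\label{d3}
\end{align}
In (\ref{d1}) we used the identity $\tr\{(M\otimes B)A\}=\tr[B\,\btr\{(M\otimes I_p)A\}]$.

\subsection*{Proof of Result \ref{unique}}
(a) Concavity follows from (\ref{d2}). Let $\Theta$ be the cone of positive semi-definite tuples. For nonzero $\theta\in\Theta$, the matrix $\M(\theta)$ is positive semi-definite and nonzero. By compactness, $\tr\M(\theta)\ge c\|\theta\|$ on $\Theta$ for some $c>0$. Also
\begin{equation}\label{coercive}
\ell(\theta)\le\|r\|^2\log\tr\Omega(\theta)-\tr\Omega(\theta).
\end{equation}
Hence $\ell\to-\infty$ as $\|\theta\|\to\infty$ in $\Theta$, and the maximum is attained.

A point $\theta$ maximises a differentiable concave function on the convex cone $\Theta$ if and only if $\ell'[\delta]\le0$ for all $\delta\in\Theta$ and $\ell'[\theta]=0$. By (\ref{d1}) these are the conditions (\ref{new}).

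(c) Let $\theta$ and $\theta+\delta$ be maximisers. Then $\ell$ is constant on the segment joining them, so $\ell''[\delta]=0$ at every point of this segment. By (\ref{d2}), at both endpoints,
\begin{equation}\label{flat}
\Gamma U_sr=0\quad\mbox{for all }s>0 .
\end{equation}
Multiplying by $s$ and letting $s\to\infty$ gives $\M(\delta)r=0$. Under the rank condition, $\delta=0$.

The rank condition says that the Gram determinant of the linear map $\delta\mapsto\M(\delta)r$ is nonzero. This determinant is a polynomial in $r$. If it is nonzero at one point, it is nonzero almost everywhere.

(b) In the standard model let $\Sigma$ and $\Sigma+\delta$ be maximisers, so that $\Gamma=I_m\otimes\delta$. By (\ref{psi}) and (\ref{flat}), $(I_m\otimes\delta)\Psi=0$ at $\Sigma$. Taking block traces gives $\delta Q(\Sigma)=0$.

By (\ref{new}), the matrices $\Sigma$ and $mI_p-Q(\Sigma)$ are positive semi-definite and their product has trace zero. Their product is therefore zero, so $m\Sigma=Q(\Sigma)\Sigma$. It follows that $\delta\Sigma=0$. The same argument at the other maximiser gives $\delta(\Sigma+\delta)=0$. Hence $\delta^2=0$, and so $\delta=0$ because $\delta$ is symmetric.

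For continuity, take a sequence of datasets converging to one with positive definite $S_i$. Their estimates are bounded, by (\ref{coercive}) and the inequality $\ell(\hat\Sigma)\ge\ell(0)$. Every limit point of these estimates maximises the limiting criterion, and so equals its unique maximiser. \hfill$\square$

\subsection*{Proof of Result \ref{wishart}}
Write $r=\Omega^{1/2}z$, where $z$ is standard normal. Then $\tr(BQ)=z^T\mathcal J(I_m\otimes B)z$, where
\[
\mathcal J(A)=\int_0^\infty\Omega^{1/2}U_s\,A\,U_s\Omega^{1/2}\,ds .
\]
The map $\mathcal J$ preserves positive semi-definiteness. Since $\int_0^\infty\Omega U_s^2\,ds=I$, it also fixes the identity and preserves traces.

Let $(\lambda_j,w_j)$ and $(\nu_i,u_i)$ be the eigenvalues and orthonormal eigenvectors of $I_m\otimes B$ and $\mathcal J(I_m\otimes B)$, respectively. Then $\nu_i=\sum_jP_{ij}\lambda_j$, where $P_{ij}=u_i^T\mathcal J(w_jw_j^T)u_i$. The three properties of $\mathcal J$ show that $P$ is doubly stochastic. By Birkhoff's theorem, $P$ is a convex combination of permutation matrices. Convexity of $f$ and exchangeability of the $z_i^2$ now give
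\[
\E f\Big(\sum_i\nu_iz_i^2\Big)\le\E f\Big(\sum_j\lambda_jz_j^2\Big).
\]
The two sums have the distributions of $\tr(BQ)$ and $\tr(BW)$.

Both sums have mean $m\tr B$, so $\operatorname{Var}\{\tr(BQ)\}\le2m\|B\|^2$. Adding this inequality over an orthonormal basis of the symmetric matrices, which has $p(p+1)/2$ elements, gives the final statement. \hfill$\square$

\subsection*{Proof of Result \ref{consistent}}
There are constants $0<a\le b$, not depending on $k$, such that $\Omega\succeq aI$ throughout the parameter space and $\Omega\preceq bI$ at the true $\Sigma$. We have $r=K^Te$, where $e=Y-\E Y$ consists of independent blocks with mean zero and bounded fourth moments. Expanding a quadratic form in these blocks shows that $\operatorname{Var}(r^TAr)$ is at most a constant times $\|A\|^2$ for symmetric $A$. This is $O(k)$ when the eigenvalues of $A$ are bounded.

At the true $\Sigma$, the entries of the gradient and Hessian of $\ell$ are quadratic forms of this kind, apart from additive constants. They therefore differ from their means by $O_P(k^{1/2})$. The gradient has mean zero by (\ref{moments}). From (\ref{d2}),
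\[
\E\,\ell''[\delta]=-2\int_0^\infty\tr(\Gamma U_s\Gamma U_s^2\Omega)\,ds
\le-2\|\Gamma\|^2\int_0^\infty\frac{a\,ds}{(b+s)^3}=-\frac{am}{b^2}\|\delta\|^2 .
\]
From (\ref{d3}), $|\ell'''[\delta]|\le2a^{-3}\|r\|^2\|\delta\|^3$ throughout the parameter space, and $\|r\|^2=O_P(k)$.

Fix $c>0$. By Taylor's theorem, uniformly over $\delta$ with $\Sigma+\delta\succeq0$ and $\|\delta\|=ck^{-1/2}$,
\[
\ell(\Sigma+\delta)-\ell(\Sigma)\le cZ_k-\frac{am}{2b^2k}\,c^2+o_P(1),
\]
where $Z_k=O_P(1)$ does not depend on $c$. Since $m/k\to1$, we can choose $c$ so that, for all large $k$, the right side is negative with probability as close to one as we wish.

On this event $\|\hat\Sigma-\Sigma\|<ck^{-1/2}$. Otherwise the segment from $\Sigma$ to $\hat\Sigma$ would contain a point at distance $ck^{-1/2}$ from $\Sigma$, and by concavity $\ell$ would be at least $\ell(\Sigma)$ there.

Finally, the eigenvalues of $\bar S$ are bounded away from zero and infinity. The transformation in section 4.4 therefore changes only the constants in this argument. \hfill$\square$

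\end{document}
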